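\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\title[Arithmetic pretzel FAL complements]{An elementary classification of the arithmetic fully augmented pretzel links}
\author{Claude}
\date{Autonomous unpublished manuscript}
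\keywords{fully augmented link, arithmetic link, Bianchi group, hidden symmetry}
\subjclass[2020]{Primary: 57K32; Secondary: 11F06, 57K10}

\begin{document}

\begin{abstract}
Meyer, Millichap and Trapp proved that a hyperbolic fully augmented pretzel link is arithmetic exactly when it has three or four crossing circles. We prove this directly from the definition of arithmeticity, for all choices of half-twists at once. With $n$ crossing circles and $t=i\sec(\pi/n)$, the link group lies in $\PGL_2(\Z[t,2/t])$ and contains two parabolics whose product has trace $2-4t^2$. The first fact gives arithmeticity for $n=3,4$, and the second excludes every other $n$. The same matrices give short proofs of their theorems on invariant trace fields, commensurability and hidden symmetries, and we show that the invariant trace field determines $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

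\section{Introduction}

A \emph{fully augmented link} (FAL) is made from a link diagram by placing a \emph{crossing circle} around every twist region and then undoing all full twists. Agol and D.~Thurston \cite[Appendix]{L} showed how to cut the complement of a hyperbolic FAL into two right-angled ideal polyhedra, and Futer--Purcell \cite{FP} and Purcell \cite{P} developed their construction further. This makes FALs a natural place to study the number theory of hyperbolic link complements.

This paper concerns the FALs that come from pretzel diagrams with $n\ge3$ twist regions. Such a link is specified by a vector $\eps=(\eps_j)\in\{0,1\}^n$, indexed by $j\in\Z/n\Z$, where $\eps_j$ is the number of half-twists left at the $j$th crossing circle. We write $M_\eps=\HH^3/\Gamma_\eps$ for its complement. The manifold $M_n=M_{(0,\dots,0)}$ is the complement of a chain of $2n$ circles, and the $M_\eps$ are its \emph{half-twist partners}.

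A cusped manifold $\HH^3/\Gamma$ is \emph{arithmetic} if a conjugate of $\Gamma$ is commensurable with $\PSL_2(\OO_k)$, where $\OO_k$ is the ring of integers of an imaginary quadratic field $k$. Our main purpose is to give a simple proof of the following theorem of Meyer--Millichap--Trapp \cite[Theorem 1.1]{MMT}.

\begin{thm}\label{thm:arith}
Let $n\ge3$ and $\eps\in\{0,1\}^n$. Then $M_\eps$ is arithmetic precisely when $n\in\{3,4\}$.
\end{thm}

The original proof reduces to $n\in\{3,4,6\}$ by computing cusp shapes, applying Flint's theorem \cite{F} on cusp fields, and finding the degree of the invariant trace field. It quotes the cases $n=3,4$ from \cite{T,CDW}, excludes $n=6$ by Vinberg's criterion for reflection groups, and passes to half-twist partners by a commensurability lemma of Chesebro--DeBlois--Wilton \cite{CDW}. Other proofs are known for $M_n$. Neumann--Reid \cite[Section 5]{NR} had already treated it within a larger family of chain links. Kellerhals \cite{K}, whose approach is the closest to ours, replaces $M_n$ by a commensurable Coxeter orbifold and applies Vinberg's criterion. Recently Allcock--Devlin--Felikson--Kontorovich--Whitehead \cite{ADFKW} sketched a deduction from their classification of arithmetic right-angled ideal polyhedra.

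Our proof needs no trace field, no Gram matrix or Vinberg criterion, and no commensurability lemma. Beyond textbook hyperbolic geometry, it quotes only the polyhedral decomposition of a FAL complement. We write down six maps that generate a group containing every $\Gamma_\eps$. For $n=3,4$ their coefficients lie in $\Z[i]$ and $\Z[\sqrt{-2}]$, respectively. Conversely, one trace shows that arithmeticity forces $4\cos^2(\pi/n)$ to be an integer dividing $16$, so $n=6$ needs no separate treatment. Placing link groups in Bianchi groups by explicit geometry is an old idea; see \cite{T,H}. The concentric picture and the cusp rectangle of Section~\ref{sec:decomp} appear in \cite[Section 2]{MMT}, and we derive what we need about them.

The same six maps lead quickly to the other three theorems in the introduction of \cite{MMT}. The first two concern invariant trace fields and commensurability.

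\begin{thm}\label{thm:field}
For $\eps\in\{0,1\}^n$, the invariant trace field of $M_\eps$ is $k_n=\Q(i\cos(\pi/n))$. The fields $k_n$, $n\ge3$, are pairwise non-isomorphic.
\end{thm}

\begin{thm}\label{thm:comm}
For $\delta\in\{0,1\}^m$ and $\eps\in\{0,1\}^n$, the manifolds $M_\delta$ and $M_\eps$ are commensurable precisely when $m=n$.
\end{thm}

In \cite{MMT} each field is shown to occur finitely often, and distinctness is checked by computer for $n\le150$. Theorem~\ref{thm:field} answers \cite[Question 4.6]{MMT}. As those authors anticipated, this gives a proof of Theorem~\ref{thm:comm} without minimal orbifolds.

Finally, let $N(\Gamma)\subset C(\Gamma)$ be the normalizer and the commensurator of $\Gamma$ in $\Isom(\HH^3)$. Following \cite{MMT}, we say that $\HH^3/\Gamma$ has no \emph{hidden symmetries} if these groups agree, and otherwise we count its hidden symmetries by the index $[C(\Gamma):N(\Gamma)]$. Let $D_\eps$ be the stabilizer of $\eps$ in the dihedral group of order $2n$ acting on the indices.

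\begin{thm}\label{thm:hidden}
Let $n\ge5$. Then $M_n$ has no hidden symmetries, and for $\eps\ne0$ the manifold $M_\eps$ has $4n/|D_\eps|$ of them. In particular $M_n'=M_{(0,1,\dots,1)}$ has $2n$, a number that grows linearly with its volume.
\end{thm}

The cases $M_n$ and $M_n'$ are \cite[Theorem 1.4]{MMT}. We replace the small-volume orbifolds and totally geodesic surfaces used there by a comparison of three horoballs.

Section~\ref{sec:decomp} describes the polyhedron, Section~\ref{sec:groups} the link groups, and Section~\ref{sec:arith} completes the proof of Theorem~\ref{thm:arith}. The later sections are applications. Theorems~\ref{thm:field} and~\ref{thm:comm} are proved in Section~\ref{sec:fields}, and Theorem~\ref{thm:hidden} in Section~\ref{sec:sym}.

\section{Geometric decomposition of pretzel FALs}\label{sec:decomp}

We first recall the standard decomposition, and then compute the symmetries and face reflections of its polyhedron.

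\subsection{The polyhedron}

The following is the general decomposition of a FAL complement, written out for a pretzel diagram. The vertex $p_j$ comes from the $j$th crossing circle, and $a_j,b_j$ come from the two strands joining the crossing disks numbered $j-1$ and $j$. Shaded faces come from crossing disks, and white faces from regions of the projection plane.

\begin{thm}[{\cite[Appendix]{L}, \cite[Section 2]{P}}]\label{thm:decomp}
For $n\ge3$, the manifold $M_\eps$ is hyperbolic, and its complete structure is obtained by gluing two mirror-image copies $P_+,P_-$ of a convex right-angled ideal polyhedron $P$, as follows.
\begin{enumerate}
\item The vertices of $P$ are $p_j,a_j,b_j$ for $j\in\Z/n\Z$. The shaded faces are
\[
A_j=(p_j,a_j,a_{j+1}),\qquad B_j=(p_j,b_j,b_{j+1}),
\]
and the white faces are
\[
W_j=(p_{j-1},a_j,p_j,b_j),\quad U=(a_0,\dots,a_{n-1}),\quad V=(b_0,\dots,b_{n-1}).
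\]
\item The circles at infinity of the white faces form a circle packing whose points of tangency are the vertices of $P$.
\item Each white face of $P_+$ is glued to its copy in $P_-$ by the identity. If $\eps_j=0$, then $A_j\subset P_\pm$ is glued to $B_j\subset P_\pm$ by $(p_j,a_j,a_{j+1})\mapsto(p_j,b_j,b_{j+1})$. If $\eps_j=1$, then $A_j\subset P_\pm$ is glued to $B_j\subset P_\mp$ by $(p_j,a_j,a_{j+1})\mapsto(p_j,b_{j+1},b_j)$.
\end{enumerate}
\end{thm}

The circles of $U$ and $V$ are disjoint, so a M\"obius transformation makes them concentric. The circles of the $W_j$ touch both, and therefore form a closed ring of $n$ congruent circles. We call this the \emph{concentric picture}. It shows that $P$ depends only on $n$ and has these symmetries:
\begin{itemize}
\item the rotation $\rho$ through $2\pi/n$, which adds $1$ to every subscript;
\item the inversion $\sigma$ in the circle through all the $p_j$, which exchanges each $a_j$ with $b_j$;
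\item the reflection $\mu$ in the line through the center and $p_0$, which exchanges $a_0$ with $a_1$ and $b_0$ with $b_1$.
\end{itemize}
Put $\mu_j=\rho^j\mu\rho^{-j}$. An isometry between ideal triangles is determined by its effect on vertices, so $A_j$ is glued to $B_j$ by $\sigma\mu_j^{\eps_j}$. Thus \emph{every gluing map is the restriction of a symmetry of $P$ in $\langle\rho,\sigma,\mu\rangle$}.

\subsection{Cusp coordinates}

Now place $P$ in the upper half-space with $p_0=\infty$, $a_0=0$ and $a_1=1$. The four faces at $p_0$ stand over the sides of a rectangle. After reflecting if necessary, we have $b_0=t$ and $b_1=1+t$ for some $t\in i\R_{>0}$. Put $u=2/t$, and write $r_F$ for the reflection in a face $F$.

\begin{lem}\label{lem:maps}
We have $t=i\sec(\pi/n)$, and
\begin{align*}
r_{A_0}(z)&=\bar z, & r_{W_0}(z)&=-\bar z, & r_U(z)&=\frac{\bar z}{2\bar z-1},\\
\sigma(z)&=\bar z+t, & \mu(z)&=1-\bar z, & \rho(z)&=\frac{(u+1)z-1}{uz-1}.
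\end{align*}
\end{lem}

\begin{proof}
The circles of $A_0$ and $W_0$ are the real and imaginary axes. The circle of $U$ meets the real axis orthogonally at $0$ and $1$. This gives the first row. The formulas for $\sigma$ and $\mu$ follow from their values at $\infty,0,1$.

The vertex $p_{-1}$ of $W_0$ lies on the imaginary axis and is fixed by $\sigma$, so $p_{-1}=t/2$. Hence $\rho$ sends $(t/2,0,t)$ to $(\infty,1,1+t)$, which gives its formula. The matrix in that formula has trace $u$ and determinant $-1$. A rotation through $2\pi/n$ has $\tr^2/\det=4\cos^2(\pi/n)$. Therefore $-u^2=4\cos^2(\pi/n)$, and $t=i\sec(\pi/n)$.
\end{proof}

\section{The link groups}\label{sec:groups}

Let $H$ be the group generated by the six maps of Lemma~\ref{lem:maps}. Every face of $P$ is an image of $A_0$, $W_0$ or $U$ under $\langle\rho,\sigma\rangle$, so $H$ contains every $r_F$. For a subring $R\subset\C$, we write $\PGL_2(R)$ for the image of $\GL_2(R)$ in $\PGL_2(\C)=\PSL_2(\C)$.

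\begin{prop}\label{prop:group}
The group $\Gamma_\eps$ can be chosen to lie in $H\cap\PGL_2(\Z[t,u])$ and to contain the parabolics
\[
X=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad
Y=\begin{pmatrix}1+2t&-2t^2\\2&1-2t\end{pmatrix}.
\]
\end{prop}

\begin{proof}
Put $e_+=1$ and $e_-=r_{W_0}$, and lift $P_\pm$ to $e_\pm P$. The union of these lifts is a fundamental domain, so its face pairings generate $\Gamma_\eps$. Suppose that the face $F$ of $P_\alpha$ is glued to the face $sF$ of $P_\beta$ by $s\in\langle\rho,\sigma,\mu\rangle$. The corresponding face pairing is
\begin{equation}\label{eq:pairing}
e_\beta\,r_{sF}\,s\,e_\alpha^{-1}.
\end{equation}
Indeed, this is the only isometry that agrees with the gluing on $e_\alpha F$ and carries $e_\alpha P$ to the side of $e_\beta sF$ opposite to $e_\beta P$. Hence $\Gamma_\eps\subset H$.

Each generator of $H$ has the form $g(z)$ or $g(\bar z)$, where $g$ is a matrix over $\Z[t,u]$ of determinant $\pm1$. This ring is stable under complex conjugation, so every element of $H$ has one of these forms. Since $\Gamma_\eps$ preserves orientation, it lies in $\PGL_2(\Z[t,u])$.

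For the white faces $U$ and $V$, formula \eqref{eq:pairing} gives $r_Ur_{W_0}=X$ and $r_Vr_{W_0}=\sigma X\sigma^{-1}$. As $X$ is real, the latter is the conjugate of $X$ by $z\mapsto z+t$, which is $Y$.
\end{proof}

\section{Arithmeticity}\label{sec:arith}

We need one standard property of arithmetic groups, and include its proof.

\begin{lem}\label{lem:trace}
Let $X,Y\in\SL_2(\C)$ have trace $2$ and represent elements of $\Gamma$, where $\HH^3/\Gamma$ is cusped and arithmetic. If $\tr(XY)$ is real, then it lies in $\Z$.
\end{lem}

\begin{proof}
After conjugation, every matrix representing an element of $\Gamma$ has a positive power in $\SL_2(\OO_k)$. Since $X^m=I+m(X-I)$, the entries of $X$ lie in $k$, and likewise for $Y$. Thus $\tr(XY)\in k\cap\R=\Q$. A power of $XY$ lies in $\SL_2(\OO_k)$, so the eigenvalues of $XY$ are algebraic integers, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
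For $n=3$ we have $(t,u)=(2i,-i)$, and for $n=4$ we have $(t,u)=(i\sqrt2,-i\sqrt2)$. By Proposition~\ref{prop:group}, $\Gamma_\eps\subset\PGL_2(\OO_k)$ with $k=\Q(i)$ or $\Q(\sqrt{-2})$. The group $\PGL_2(\OO_k)$ contains the discrete group $\PSL_2(\OO_k)$ with finite index, so it is discrete. It contains $\Gamma_\eps$ with finite index because $M_\eps$ has finite volume. So $M_\eps$ is arithmetic.

Conversely, suppose that $M_\eps$ is arithmetic. The matrices of Proposition~\ref{prop:group} satisfy
\[
\tr(XY)=2-4t^2=2+4\sec^2(\pi/n),
\]
so $N=4\sec^2(\pi/n)$ is an integer by Lemma~\ref{lem:trace}. The algebraic integer $4\cos^2(\pi/n)=16/N$ is then rational, and so it is a positive integer dividing $16$. It is less than $4$, hence equal to $1$ or $2$. Thus $n=3$ or $n=4$.
\end{proof}

\begin{rem}
The elements $X$ and $Y$ come from the white gluings alone. So the converse also applies to the \emph{polyhedral partners} of \cite{MMT}, in which the shaded faces are glued differently. All of them are non-arithmetic for $n\ge5$; the range $n\ge7$ is \cite[Proposition 5.2]{MMT}. The short geodesic used there corresponds to $XY^{-1}=r_Ur_V$, so our obstruction comes from the same pair of faces.
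\end{rem}

\section{Trace fields and commensurability}\label{sec:fields}

The invariant trace field $k\Gamma$ is generated by the traces of the group $\langle\gamma^2:\gamma\in\Gamma\rangle$. It is a commensurability invariant \cite[Theorem 3.3.4]{MR}.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Note that $k_n=\Q(t)$. If $g\in\GL_2(k_n)$, then $g^2/\det g\in\SL_2(k_n)$, so Proposition~\ref{prop:group} gives $k\Gamma_\eps\subset k_n$. Formula \eqref{eq:pairing}, with $F=A_0$ and $\beta=+$, shows that $\Gamma_\eps$ contains
\[
T=r_{B_0}\,\sigma\,\mu^{\eps_0}r_{W_0}^{\eps_0}=\sigma r_{A_0}(\mu r_{W_0})^{\eps_0}\colon\ z\mapsto z+t+\eps_0.
\]
Since $\tr(T^2X^2)=2+8(t+\eps_0)$, we get $k\Gamma_\eps=k_n$.

To distinguish these fields, put $\zeta_n=e^{2\pi i/n}$ and $k_n^+=\Q(\zeta_n)\cap\R=\Q(\cos(2\pi/n))$. For $n\ge3$ the field $k_n^+$ has degree $\phi(n)/2$ and is generated by the square of $i\cos(\pi/n)$, so $k_n\cap\R=k_n^+$. Also $k_n\subset\Q(\zeta_{4n})$ is Galois over $\Q$, so two of our fields are isomorphic only if they are equal.

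Suppose that $k_m=k_n$ with $3\le m<n$, and let $d=\gcd(m,n)$. From $\Q(\zeta_m)\cap\Q(\zeta_n)=\Q(\zeta_d)$ we get $k_m^+=k_n^+=k_d^+$. If this field is $\Q$, then $m,n\in\{3,4,6\}$; but $k_3=\Q(i)$, $k_4=\Q(\sqrt{-2})$ and $k_6=\Q(\sqrt{-3})$ are distinct. Otherwise $d\ge3$ and $\phi(d)=\phi(m)=\phi(n)$. As $d$ divides $m$ and $n$, this forces $m=d$ to be odd and $n=2d$. Write $d=2\ell+1$. Then $\cos(\pi/d)=-\cos(2\pi\ell/d)\in k_d^+$, so $i\in k_d$. On the other hand
\[
2i\cos(\pi/2d)=\zeta_{2d}^{\ell}-\zeta_{2d}^{-\ell},
\]
so $k_{2d}$ lies in $\Q(\zeta_{2d})$, which does not contain $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
If $m\ne n$, the invariant trace fields are not isomorphic. Let $m=n$. By Poincar\'e's polyhedron theorem, repeated reflection of the right-angled polyhedron $P$ tiles $\HH^3$. The group $H$ preserves this tiling, so it is discrete. Hence $\Gamma_\delta$ and $\Gamma_\eps$ both have finite index in $H$.
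\end{proof}

\section{Symmetries and hidden symmetries}\label{sec:sym}

Throughout this section $n\ge5$. We identify the commensurator of $\Gamma_\eps$ with the symmetry group of a tiling, and then read off the symmetries of $M_\eps$ from the gluing rules.

\subsection{The commensurator}

The mirror of $\sigma$ contains the $p_j$ and is orthogonal to every $W_j$. It cuts $P$ into two right-angled ideal antiprisms $Q$ and $\sigma Q$, where $Q$ has vertices $p_j,a_j$. These are the antiprisms of \cite[Section 6.8]{T} and \cite{K}. We declare the new face $E=(p_0,\dots,p_{n-1})$ to be shaded.

In the concentric picture centered at $0$, the map $\eta(w)=p_0a_0/w$ exchanges $p_j$ with $a_{-j}$. It is thus a symmetry of $Q$ that exchanges the white and shaded faces. In cusp coordinates it sends $(\infty,0,1)$ to $(0,\infty,t/2)$, so $\eta(z)=t/(2z)$. Let $D=\langle\rho,\mu\rangle$, the dihedral group of order $2n$. The only non-triangular faces of $Q$ are $E$ and $U$, so $\Sym(Q)=D\cup\eta D$. This group has order $4n$ and is transitive on the vertices of $Q$.

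Let $G$ be the symmetry group of the tiling of $\HH^3$ by repeated reflection of $Q$. It is discrete, contains $H$, and is transitive on tiles and on ideal vertices. The stabilizer of $Q$ is $\Sym(Q)$, and $M_\eps$ consists of four tiles, so
\begin{equation}\label{eq:index}
[G:\Gamma_\eps]=16n.
\end{equation}

We use Margulis's theorem that a non-arithmetic lattice in $\Isom(\HH^3)$ has finite index in its commensurator \cite{Ma}, \cite[Theorem 10.3.5]{MR}. The idea of finding a commensurator from a horoball packing is taken from Goodman--Heard--Hodgson \cite{GHH}.

\begin{prop}\label{prop:commensurator}
The commensurator $C=C(\Gamma_\eps)$ equals $G$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:arith} and Margulis's theorem, the inclusions $\Gamma_\eps\subset G\subset C$ have finite index. So $C$ is discrete, and its parabolic fixed points are those of $\Gamma_\eps$, namely the vertices of the tiling. As $G$ is transitive on these, it suffices to show that the stabilizer $C_\infty$ lies in $G$. By discreteness, $C_\infty$ acts on $\C$ by Euclidean isometries.

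Put $q=|t|/2$, so that $\frac12<q<1$. The group $K=\langle r_{A_0},r_{W_0},\mu,\sigma\rangle\subset G$ is generated by the reflections in the sides of the rectangle
\[
\Omega=\{x+iy: 0\le x\le\tfrac12,\ 0\le y\le q\}.
\]
It consists of the maps $\pm z+\lambda$ and $\pm\bar z+\lambda$ with $\lambda\in\Z+t\Z$. Since $|t|\ne1$, these are all the Euclidean isometries preserving $\Z+t\Z$. We show that $C_\infty$ preserves this lattice.

Let $\mathcal B$ be the largest horoball at $\infty$ whose distinct $C$-translates have disjoint interiors, and let $h$ be the height of its boundary. Every other translate has diameter at most $h$. Let $\Lambda\subset\C$ be the set of centers of those with diameter exactly $h$. This set is nonempty and $C_\infty$-invariant. From
\[
\eta(z)=\frac{t/2}{z},\qquad \rho(z)=1+\frac t2+\frac{(t/2)^2}{z-t/2},
\]
we see that $\eta^{-1}\mathcal B$ has center $0$ and diameter $q/h$, while $\rho^{-1}\mathcal B$ has center $iq$ and the smaller diameter $q^2/h$. In particular $iq\notin\Lambda$.

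Horoballs with centers $z,z'$ and diameters $d,d'$ have disjoint interiors exactly when $|z-z'|^2\ge dd'$. Let $z=x+iy\in\Lambda\cap\Omega$. Comparison with $\rho^{-1}\mathcal B$ gives $|z-iq|^2\ge q^2$, so $x^2\ge y(2q-y)\ge y^2$. Therefore
\[
|z|^2\le2x^2\le\tfrac12<q.
\]
The horoball at $z$ thus overlaps $\eta^{-1}\mathcal B$, and so $z=0$. It follows that $\Lambda=K\cdot0=\Z+t\Z$. Hence $C_\infty\subset K\subset G$.
\end{proof}

\subsection{Symmetries of half-twist partners}

Write $\Sym(M_\eps)=N(\Gamma_\eps)/\Gamma_\eps$ for the isometry group of $M_\eps$. The group $D$ permutes the triangles $A_j$, and $D_\eps$ is the subgroup preserving the set of those with $\eps_j=1$.

\begin{prop}\label{prop:sym}
The group $\Sym(M_n)$ has order $16n$. If $\eps\ne0$, then $\Sym(M_\eps)\cong(\Z/2\Z)^2\times D_\eps$.
\end{prop}

\begin{proof}
Label the four antiprisms in $M_\eps$ as $Q_v=Q\times\{v\}$, for $v\in(\Z/2\Z)^2$. The first coordinate of $v$ selects $P_+$ or $P_-$. The second selects the half $Q$ or $\sigma Q$, the latter being identified with $Q$ by $\sigma$. The gluings become
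\[
(x,v)\sim
\begin{cases}
(x,\,v+(1,0)) & \text{for $x$ in a white face},\\
(x,\,v+(0,1)) & \text{for $x\in E$, or $x\in A_j$ with $\eps_j=0$},\\
(\mu_jx,\,v+(1,1)) & \text{for $x\in A_j$ with $\eps_j=1$}.
\end{cases}
\]
Translations of the label $v$ respect these rules. They give a subgroup $(\Z/2\Z)^2\subset\Sym(M_\eps)$ that is simply transitive on the $Q_v$. Since $N(\Gamma_\eps)\subset G$ by Proposition~\ref{prop:commensurator}, every isometry of $M_\eps$ permutes the $Q_v$. An isometry preserving $Q_{(0,0)}$ is determined by its restriction $g\in\Sym(Q)$, so it remains to decide which $g$ occur.

Each $g\in D_\eps$ occurs, through the map $(x,v)\mapsto(gx,v)$, and these maps commute with the translations. If $\eps=0$, then $D_\eps=D$, and $\eta$ also occurs, through $(x,(v_1,v_2))\mapsto(\eta x,(v_2,v_1))$. This gives $4\cdot4n$ isometries in all.

Now let $\eps\ne0$. An isometry preserving $Q_{(0,0)}$ preserves the pair $\{Q_{(1,0)},Q_{(0,1)}\}$ of its neighbors across the $n$-gons $U$ and $E$. It therefore preserves $Q_{(1,1)}$. So $g$ preserves the set of faces glued to $Q_{(1,1)}$, which is $\{A_j:\eps_j=1\}$. This is a nonempty set of shaded faces, so $g\notin\eta D$, and hence $g\in D_\eps$.
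\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
By \eqref{eq:index} and Proposition~\ref{prop:commensurator},
\[
[C(\Gamma_\eps):N(\Gamma_\eps)]=\frac{16n}{|\Sym(M_\eps)|}.
\]
By Proposition~\ref{prop:sym}, this is $1$ for $\eps=0$ and $4n/|D_\eps|$ otherwise. For $\eps=(0,1,\dots,1)$ we have $D_\eps=\{1,\mu\}$, so the index is $2n$. Finally, Thurston's volume formula \cite[Example 6.8.7]{T}, proved in detail in \cite{K}, gives
\[
\vol(M_n')=\vol(M_n)=8n\Bigl(\mathcal L\bigl(\tfrac\pi4+\tfrac\pi{2n}\bigr)+\mathcal L\bigl(\tfrac\pi4-\tfrac\pi{2n}\bigr)\Bigr),
\]
where $\mathcal L$ is the Lobachevsky function. Hence $\vol(M_n')/(2n)$ tends to the positive constant $8\mathcal L(\pi/4)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFKW}
{\scshape Allcock, D.; Devlin, P.; Felikson, A.; Kontorovich, A.; Whitehead, I.}
Arithmetic polyhedra. Preprint (2026), arXiv:2609.05349.

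\bibitem{CDW}
{\scshape Chesebro, E.; DeBlois, J.; Wilton, H.}
Some virtually special hyperbolic 3-manifold groups.
{\em Comment. Math. Helv.} {\bf 87} (2012), 727--787.

\bibitem{F}
{\scshape Flint, R.}
Intercusp geodesics and cusp shapes of fully augmented links.
Ph.D. thesis, City University of New York (2017), arXiv:1811.07397.

\bibitem{FP}
{\scshape Futer, D.; Purcell, J.}
Links with no exceptional surgeries.
{\em Comment. Math. Helv.} {\bf 82} (2007), 629--664.

\bibitem{GHH}
{\scshape Goodman, O.; Heard, D.; Hodgson, C.}
Commensurators of cusped hyperbolic manifolds.
{\em Experiment. Math.} {\bf 17} (2008), 283--306.

\bibitem{H}
{\scshape Hatcher, A.}
Hyperbolic structures of arithmetic type on some link complements.
{\em J. London Math. Soc. (2)} {\bf 27} (1983), 345--355.

\bibitem{K}
{\scshape Kellerhals, R.}
A polyhedral approach to the arithmetic and geometry of hyperbolic link complements.
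{\em J. Knot Theory Ramifications} {\bf 32} (2023).

\bibitem{L}
{\scshape Lackenby, M.}
The volume of hyperbolic alternating link complements. With an appendix by I.~Agol and D.~Thurston.
{\em Proc. London Math. Soc. (3)} {\bf 88} (2004), 204--224.

\bibitem{MR}
{\scshape Maclachlan, C.; Reid, A.W.}
{\em The Arithmetic of Hyperbolic 3-Manifolds.}
Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{Ma}
{\scshape Margulis, G.A.}
{\em Discrete Subgroups of Semisimple Lie Groups.}
Springer, 1991.

\bibitem{MMT}
{\scshape Meyer, J.S.; Millichap, C.; Trapp, R.}
Arithmeticity and hidden symmetries of fully augmented pretzel link complements.
{\em New York J. Math.} {\bf 26} (2020), 149--183, arXiv:1811.00679.

\bibitem{NR}
{\scshape Neumann, W.; Reid, A.W.}
Arithmetic of hyperbolic manifolds.
{\em Topology '90}, de Gruyter, 1992, 273--310.

\bibitem{P}
{\scshape Purcell, J.}
An introduction to fully augmented links.
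{\em Contemp. Math.} {\bf 541} (2011), 205--220.

\bibitem{T}
{\scshape Thurston, W.}
{\em The Geometry and Topology of 3-Manifolds.}
Lecture notes, Princeton University, 1978.

\end{thebibliography}

\end{document}
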